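\documentclass[11pt]{article}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathpazo}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Slicing the Hypercube with Few Halfspaces at Each Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that $\Omega(n)$ hyperplanes are needed to slice every edge
of the $n$-dimensional cube. The best known bound for arbitrary real
coefficients is $\Omega(n/\log n)$. We prove the conjectured bound whenever the
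edges can be assigned to their endpoints so that the edges assigned to any one
vertex are sliced by $O(1)$ of the hyperplanes. More precisely, if $k$
hyperplanes suffice at each vertex, then the family has $\Omega(n^2/k)$ nonzero
coefficients in total. This is optimal for every $k$.

As a consequence, we determine up to a constant factor the number of input wires
needed to compute Parity by a layer of threshold gates followed by a width-$k$
DNF, CNF or decision list of any size: it is $\Theta(n^2/k)$. We also prove a
tight direct-sum bound for linear decision trees that jointly separate all the
edges. In particular, a bounded number of such trees must have $\Omega(n)$
leaves in total.

None of these results restricts the size or precision of the coefficients. The
slicing conjecture for unrestricted families remains open.
\end{abstract}

\section{Motivation and Results}

We work with the cube $Q_n=\{-1,1\}^n$, in which two vertices are adjacent if
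they differ in one coordinate. A \emph{halfspace} is a set
$H=\{x:\ell(x)\ge 0\}$, given by a real affine form $\ell(x)=\ip{a}{x}-b$. Its
\emph{fan-in} is the number of nonzero entries of $a$. We say that $H$
\emph{separates} an edge if it contains exactly one endpoint. A hyperplane
\emph{slices} an edge if the endpoints lie strictly on opposite sides of it.
Lower bounds for separating edges therefore apply to slicing as well.

\paragraph{Slicing the cube.}
Let $S(n)$ be the least number of hyperplanes that slice all the edges of $Q_n$.
The problem of estimating $S(n)$ goes back to O'Neil~\cite{ONeil} and is surveyed
by Saks~\cite{Saks}. One reason for interest in it is that the first layer of a
layered threshold circuit for Parity must separate every edge. The best upper
bound is $4n/5+O(1)$~\cite{Soiffer}, and it is conjectured that
$S(n)=\Theta(n)$.

O'Neil's lower bound of $\Omega(\sqrt n)$ was improved by Yehuda and
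Yehudayoff~\cite{YY}, Klein~\cite{Klein}, and Sauermann and Xu~\cite{SX}.
Recently Xie~\cite{Xie} reached $n^{1-o(1)}$, and Wang and Zhang reached
$\Omega(n/\log n)$; we quote the latter result from the account
in~\cite{Random}. Linear bounds are known under assumptions on the coefficients,
for instance when they are nonnegative~\cite{AZ} or are integers of bounded
size~\cite{SXcovers}.

We do not settle the conjecture in full. We leave the coefficients arbitrary and
prove it under a combinatorial assumption on how the halfspaces share the work.

\paragraph{Separating families of small width.}
The assumption is that each vertex has to account for only a few halfspaces.

\begin{definition}\label{def:charging}
A \emph{charging} for halfspaces $H_1,\dots,H_m$ is a choice of sets
$R(x)\subseteq[m]$, one for each $x\in Q_n$, such that every edge $\{x,y\}$ is
separated by some $H_j$ with $j\in R(x)\cup R(y)$. The \emph{width} of the
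charging is $\max_x|R(x)|$.
\end{definition}

Every family that separates all the edges has a charging of width at most $m$.
At the other extreme, write $|x|$ for the number of coordinates of $x$ equal to
$1$. The $n$ halfspaces $\{|x|\ge t\}$, $t\in[n]$, have a charging of width one,
in which a vertex of weight $t\ge1$ is charged with the $t$-th halfspace.

\begin{theorem}\label{thm:width}
Suppose that halfspaces $H_1,\dots,H_m$ of fan-ins $f_1,\dots,f_m$ have a
charging of width at most $k$. Then
\[
\sum_{j=1}^m f_j\ \ge\ \frac{n^2}{768\,k},
\qquad\text{and hence}\qquad m\ \ge\ \frac{n}{768\,k}.
\]
\end{theorem}

The first inequality is tight up to the constant for all $1\le k\le n$. Split
the coordinates into $k$ blocks of nearly equal size and use the family above
within each block. The width is at most $k$, and the total fan-in is at most
$k\lceil n/k\rceil^2\le 4n^2/k$. The second inequality is the slicing conjecture
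for families of bounded width.

\paragraph{Threshold gates below a decision list.}
A \emph{width-$k$ decision list}~\cite{Rivest} is a sequence of conjunctions of
at most $k$ literals, each labelled by a bit, the last conjunction being empty.
It outputs the label of the first conjunction that is satisfied. Every $k$-DNF
and every $k$-CNF can be written in this form.

\begin{corollary}\label{cor:lists}
Let $1\le k\le n$. Suppose that Parity on $n$ bits equals $G(h_1,\dots,h_m)$,
where the $h_j$ are threshold gates with arbitrary real weights and $G$ is a
width-$k$ decision list of any length. Then $m\ge n/(768k)$, and at least
$n^2/(768k)$ wires enter the gates $h_j$. Conversely, there is such a
representation with at most $12n^2/k$ wires.
\end{corollary}

\paragraph{Forests of linear decision trees.}
A \emph{linear decision tree}~\cite{GT} is a binary tree whose internal nodes
test membership in halfspaces. We say that it separates an edge if the two
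endpoints reach different leaves. If Parity is any function of the outputs of
several such trees, then each edge is separated by one of them.

\begin{theorem}\label{thm:forest}
Let $T_1,\dots,T_k$ be linear decision trees such that every edge of $Q_n$ is
separated by at least one of them. Suppose that $T_t$ has $L_t$ leaves and that
its tests have fan-in at most $F_t$. Then
\[
\sum_{t=1}^k\sqrt{L_tF_t}\ \ge\ \frac{n}{68}.
\]
In particular, $\sum_t L_t\ge n/(4624\,k)$.
\end{theorem}

The main inequality is again tight. Split the coordinates into blocks of any
sizes $n_1,\dots,n_k$, and let $T_t$ determine the weight of the $t$-th block.
Then $L_t=n_t+1$ and $F_t=n_t$, so the sum is at most $\sqrt2\,n$.

\paragraph{Comparison to earlier bounds.}
The bound of Wang and Zhang gives $\Omega(n/\log n)$ gates in \cref{cor:lists}
and $\Omega(n/\log n)$ leaves in \cref{thm:forest}. Our bounds on these two
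quantities are stronger when $k=o(\log n)$, and are optimal when $k$ is
constant. For the total fan-in in \cref{thm:width}, counting edges with O'Neil's
estimate gives $\Omega(n^{3/2}/\sqrt k)$. The methods behind the recent
near-linear bounds may well improve on this, but we know of no earlier tight
bound for general $k$.

A \emph{single} tree is much easier, and we claim no novelty for that case. It
can be handled by a restriction of the kind used by Wegener~\cite{Wegener} and by
Impagliazzo, Paturi and Saks~\cite{IPS}; see \cref{rem:onetree}. Repeating that
argument for $k$ trees gives only $\prod_tL_t>n$, which for two trees is a bound
of order $\sqrt n$ on their total size.

\subsection{Proof ideas}

A polynomial of degree $D\ll n$ changes little along a typical edge of the cube,
when edges are weighted by the square of the polynomial. The same holds for
vector-valued polynomials. We construct one whose \emph{direction} changes by a
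constant angle along most edges, and conclude that its degree is $\Omega(n)$.

The natural first attempt is the product of the affine forms $\ell_j$. Products
of this kind are used in the polynomial method for plank
problems~\cite{OM,GKP} and in lower bounds for hyperplane covers of the
cube~\cite{IKV}. Here the attempt fails, because two sign changes on the same
edge cancel. We replace $\ell$ by the plane vector $(\ell(x),\tau)$, with
$\tau>0$, and multiply these vectors using the tensor product. The cosine of the
angle between two tensor products is the product of the cosines of the factors.
Thus a turn in one factor cannot be undone by the others. The resulting weights
$\prod(\ell^2+\tau^2)$ resemble the denominators in the rational approximations
of Paturi and Saks~\cite{PS}, but we do not approximate any gate.

The vector $(\ell,\tau)$ notices a sign change only when $\tau$ has about the
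right size. Since the coefficients of $\ell$ may span arbitrarily many orders of
magnitude, we cannot afford one factor for each magnitude. We therefore choose
the values of $\tau$ by \emph{rank}: we sort the coefficients and take every
$g$-th one. This costs degree $f/g$ for a form of fan-in $f$. At any vertex,
fewer than $g$ of the edges separated by that form go unnoticed, whatever the
coefficients are.

The charging controls these exceptions. If the parameters $g$ of the halfspaces
charged to each vertex add up to a small fraction of $n$, then the unnoticed
edges form a graph with an orientation of small out-degree. Such a graph carries
only a limited share of the total weight. For \cref{thm:width} we use the same
$g$ throughout. For \cref{thm:forest} we charge a vertex with the nodes at which
it enters the smaller subtree, and let $g$ decrease with the size of that
subtree.

\section{A weighted lower bound for separating families}

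\paragraph{Notation.}
For $x\in Q_n$ and $i\in[n]$, let $x^i$ be $x$ with its $i$-th coordinate
negated. Let $E$ be the set of unordered edges of $Q_n$. Norms are Euclidean. A
map $\Phi:Q_n\to\R^N$ has \emph{degree at most $D$} if each of its coordinates
agrees on $Q_n$ with a real polynomial of degree at most $D$.

Both theorems follow from the statement below.

\begin{theorem}\label{thm:weighted}
Let $R$ be a charging for halfspaces $H_1,\dots,H_m$ of fan-ins $f_1,\dots,f_m$.
Let $g_1,\dots,g_m$ be positive reals such that
\[
\sum_{j\in R(x)}g_j\le\frac n{16}\qquad\text{for every }x\in Q_n.
\]
Then $\sum_{j=1}^m f_j/g_j\ge n/48$.
\end{theorem}

\subsection{Three lemmas}

The first lemma is the standard spectral bound for low-degree functions.

\begin{lemma}\label{lem:degree}
If $\Phi:Q_n\to\R^N$ has degree at most $D$, then
\[
\sum_{\{x,y\}\in E}\ip{\Phi(x)}{\Phi(y)}\ \ge\
\Big(\frac n2-D\Big)\sum_{x\in Q_n}\|\Phi(x)\|^2 .
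\]
\end{lemma}

\begin{proof}
Both sides are sums over the coordinates of $\Phi$, so assume $N=1$. Reducing
modulo $x_i^2=1$ does not increase the degree. Hence $\Phi$ is a combination of
the orthogonal functions $\prod_{i\in S}x_i$ with $|S|\le D$. Each of these is an
eigenvector of the adjacency matrix $A$ of $Q_n$, with eigenvalue
$n-2|S|\ge n-2D$. The left side equals $\frac12\Phi^{\mathsf T}A\Phi$.
\end{proof}

The next lemma says when the vector $(\ell,\tau)$ turns along an edge. We will
use the following fact. If $\{\ell\ge0\}$ separates $\{x,x^i\}$, then $a_i\neq0$
and
\begin{equation}\label{eq:cross}
|\ell(x)|+|\ell(x^i)|=|\ell(x)-\ell(x^i)|=2|a_i| .
\end{equation}

\begin{lemma}\label{lem:angle}
Suppose that $\{\ell\ge0\}$ separates $\{x,x^i\}$ and that $\tau>0$ satisfies
$|\ell(x)|\le2\tau\le2|a_i|$. Then the vectors $u=(\ell(x),\tau)$ and
$v=(\ell(x^i),\tau)$ satisfy $|\ip uv|\le\frac{11}{12}\|u\|\,\|v\|$.
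\end{lemma}

\begin{proof}
By \eqref{eq:cross}, we have $|\det(u,v)|=2|a_i|\tau$ and
$|\ell(x^i)|\le2|a_i|$. The hypothesis on $\tau$ then gives
$\|u\|\le\sqrt5\,\tau$ and $\|v\|\le\sqrt5\,|a_i|$. So the sine of the angle
between $u$ and $v$ is at least $2/5$. The absolute value of its cosine is at
most $\sqrt{21}/5<11/12$.
\end{proof}

The last lemma chooses the values of $\tau$. They depend on the form but not on
the vertex.

\begin{lemma}\label{lem:scales}
Let $H=\{\ell\ge0\}$ have fan-in $f$, and let $g>0$. There is a list
$\mathcal T$ of $\lfloor f/g\rfloor$ positive reals with the following property.
For every $x\in Q_n$, all but fewer than $g$ of the directions $i$ for which $H$
separates $\{x,x^i\}$ satisfy
\[
|\ell(x)|\le2\tau\le2|a_i|\qquad\text{for some }\tau\in\mathcal T .
\]
\end{lemma}

\begin{proof}
Number the coordinates so that $|a_1|\ge\dots\ge|a_f|>0$. For
$0\le t\le\lfloor f/g\rfloor$, put $r_t=\lceil tg\rceil$. When $t\ge1$ we have
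$1\le r_t\le f$, and we include $\tau_t=|a_{r_t}|$ in $\mathcal T$. Repetitions
are allowed.

Fix $x$. The indices $i\le f$ with $|\ell(x)|\le2|a_i|$ form an initial segment
$\{1,\dots,\nu\}$, possibly empty. By \eqref{eq:cross}, this segment contains
every direction in which $H$ separates an edge at $x$. Let
$t=\lfloor\nu/g\rfloor$. Since $tg\le\nu$ and $\nu$ is an integer, we have
$r_t\le\nu$.

If $1\le i\le r_t$, then $t\ge1$ and $|\ell(x)|\le2\tau_t\le2|a_i|$. The number
of remaining indices in the segment is $\nu-r_t\le\nu-tg<g$.
\end{proof}

\subsection{Proof of \cref{thm:weighted}}

Write $H_j=\{\ell_j\ge0\}$, and let $\mathcal T_j$ be the list given by
\cref{lem:scales} for $H_j$ and $g_j$. Define
\[
\Phi(x)=\bigotimes_{j=1}^m\ \bigotimes_{\tau\in\mathcal T_j}\big(\ell_j(x),\tau\big),
\]
where an empty tensor product is the scalar $1$. Each factor is nonzero and has
degree at most one. Hence $\Phi$ never vanishes, and it has degree at most
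$D:=\sum_jf_j/g_j$. Put $M=\sum_x\|\Phi(x)\|^2>0$.

For each edge, use the charging to choose an endpoint $x$ and an index
$j\in R(x)$ such that $H_j$ separates the edge. Orient the edge away from $x$.
Call it \emph{missed} if its direction is one of the exceptions in
\cref{lem:scales} for $H_j$ at $x$. Let $B$ be the set of missed edges, regarded
as ordered pairs. The number of missed edges leaving a vertex $x$ is at most
\begin{equation}\label{eq:outdeg}
\sum_{j\in R(x)}g_j\le\frac n{16}.
\end{equation}

Suppose that the edge $\{x,y\}$ is not missed. Then \cref{lem:angle} applies to
at least one factor of $\Phi$. Inner products and norms are multiplicative under
tensor products, so applying Cauchy--Schwarz to the other factors gives
\[
\ip{\Phi(x)}{\Phi(y)}\le\tfrac{11}{12}\,\|\Phi(x)\|\,\|\Phi(y)\| .
\]
On a missed edge the same inequality holds with $1$ in place of $11/12$. Summing
over all edges,
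\begin{equation}\label{eq:split}
\sum_{\{x,y\}\in E}\ip{\Phi(x)}{\Phi(y)}\ \le\
\frac{11}{12}\sum_{\{x,y\}\in E}\|\Phi(x)\|\,\|\Phi(y)\|
+\frac1{12}\sum_{(x,y)\in B}\|\Phi(x)\|\,\|\Phi(y)\| .
\end{equation}

Since $Q_n$ is $n$-regular, the inequality $st\le(s^2+t^2)/2$ bounds the first
sum on the right by $nM/2$. For the second sum we use Cauchy--Schwarz, much as in
Khrapchenko's bound~\cite{Khr}. By \eqref{eq:outdeg}, and because at most $n$
edges enter any vertex,
\[
\sum_{(x,y)\in B}\|\Phi(x)\|\,\|\Phi(y)\|
\le\Big(\sum_{(x,y)\in B}\|\Phi(x)\|^2\Big)^{1/2}
   \Big(\sum_{(x,y)\in B}\|\Phi(y)\|^2\Big)^{1/2}
\le\Big(\frac{nM}{16}\cdot nM\Big)^{1/2}=\frac{nM}4 .
\]
Combining these estimates with \eqref{eq:split} and \cref{lem:degree}, we obtain
\[
\Big(\frac n2-D\Big)M\ \le\ \frac{11}{24}\,nM+\frac1{48}\,nM=\frac{23}{48}\,nM .
\]
Therefore $D\ge n/48$. \qed

\section{Applications to circuits and decision trees}

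\subsection{Families of small width}

\begin{proof}[Proof of \cref{thm:width}]
Take $g_j=n/(16k)$ for every $j$. \cref{thm:weighted} gives
$(16k/n)\sum_jf_j\ge n/48$, which is the first inequality. The second follows
because $f_j\le n$.
\end{proof}

\begin{proof}[Proof of \cref{cor:lists}]
Let $R(x)$ consist of the gates that occur in the first conjunction satisfied on
input $x$, so that $|R(x)|\le k$. Adjacent vertices $x$ and $y$ have different
parities, so their first satisfied conjunctions differ. Suppose that the one for
$x$ comes earlier in the list. Then $y$ falsifies it, and hence some gate in
$R(x)$ takes different values at $x$ and $y$. Thus $R$ is a charging, and
\cref{thm:width} gives both lower bounds.

For the upper bound with $k=1$, test $|x|\ge n,\ |x|\ge n-1,\ \dots,\ |x|\ge1$ in
this order. The first successful test determines $|x|$, and $n^2$ wires are used.

For $k\ge2$, split the coordinates into $q=\lfloor k/2\rfloor\ge k/3$ blocks of
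nearly equal size. For each block $J$ and each $t\in[|J|]$, include a gate that
tests whether the weight of $J$ is at least $t$. A prescribed weight of a block
is expressed by a conjunction of at most two literals in these gates. Taking the
OR over all tuples of block weights with odd sum gives a $k$-DNF for Parity. The
number of wires is at most $q\lceil n/q\rceil^2\le4n^2/q\le12n^2/k$.
\end{proof}

\subsection{Proof of \cref{thm:forest}}

\paragraph{Notation.}
At each internal node $v$ of a tree, call the child with fewer leaves below it
the \emph{light} child, breaking ties arbitrarily. Let $s_v\ge1$ be the number of
leaves in the subtree rooted at that child. For an input $x$, let $R_t(x)$ be the
set of nodes of $T_t$ at which $x$ moves to the light child.

We need two standard estimates for this heavy--light decomposition~\cite{ST}.

\begin{claim}\label{clm:light}
For each tree $T_t$ and each $x\in Q_n$,
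\[
\sum_{v\in R_t(x)}\frac1{\sqrt{s_v}}\le2+\sqrt2
\qquad\text{and}\qquad
\sum_{v}\sqrt{s_v}\le\frac{L_t}{2-\sqrt2},
\]
where the second sum is over all internal nodes of $T_t$.
\end{claim}

\begin{proof}
Let $v,w\in R_t(x)$, with $w$ below $v$. Then $w$ lies in the light subtree of
$v$, so $s_w\le s_v/2$. Listed from the bottom up, the numbers $s_v$ are
therefore at least $1,2,4,\dots$. The first sum is at most
$\sum_{i\ge0}2^{-i/2}=2+\sqrt2$.

For the second sum, put $\gamma=1/(2-\sqrt2)$. We show by induction that it is at
most $\gamma(L-\sqrt L)$ for any binary tree with $L$ leaves. This is clear for
$L=1$. Otherwise, let the two subtrees of the root have $p\ge q$ leaves. Then
\[
\sqrt L-\sqrt p=\frac{q}{\sqrt L+\sqrt p}\le(\sqrt2-1)\sqrt q ,
\]
and so $\sqrt q\le\gamma(\sqrt p+\sqrt q-\sqrt L)$. The sum is thus at most
\[
\gamma(p-\sqrt p)+\gamma(q-\sqrt q)+\sqrt q\le\gamma(L-\sqrt L).\qedhere
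\]
\end{proof}

We now prove the theorem. Discard every tree with $L_t=1$ or $F_t=0$, since such
a tree separates no edge. Put
\[
\alpha_t=\sqrt{L_tF_t}>0,\qquad\alpha=\sum_t\alpha_t .
\]
Consider the family of halfspaces indexed by the internal nodes of all the trees,
and let $R(x)=\bigcup_tR_t(x)$.

This is a charging. Indeed, the endpoints of any edge reach different leaves in
some tree. At the node $v$ where their paths diverge, the test separates the
edge, and one endpoint moves to the light child. That endpoint is charged with
$v$.

For a node $v$ of $T_t$, set
\[
g_v=\frac n{55}\cdot\frac{\alpha_t}{\alpha}\cdot\frac1{\sqrt{s_v}} .
\]
By the first part of \cref{clm:light}, every $x$ satisfies
\[
\sum_{v\in R(x)}g_v\le\frac{2+\sqrt2}{55}\,n\le\frac n{16}.
\]
So \cref{thm:weighted} applies. Writing $f_v$ for the fan-in at $v$ and using the
second part of \cref{clm:light}, we get
\[
\frac n{48}\ \le\ \sum_v\frac{f_v}{g_v}
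\ \le\ \sum_t\frac{55\,\alpha F_t}{n\,\alpha_t}\cdot\frac{L_t}{2-\sqrt2}
\ =\ \frac{55}{2-\sqrt2}\cdot\frac{\alpha^2}{n}
\ \le\ \frac{94\,\alpha^2}{n}.
\]
Hence $\alpha^2\ge n^2/4512$, and $\alpha\ge n/68$.

Finally, we may take $F_t=n$ for every $t$, which gives
$\sum_t\sqrt{L_t}\ge\sqrt n/68$. By Cauchy--Schwarz, $k\sum_tL_t\ge n/4624$. \qed

\begin{remark}\label{rem:onetree}
For comparison, here is the elementary argument for one tree. We claim that if a
tree has $L$ leaves and $n\ge Lr$, then some leaf receives an entire
$r$-dimensional face.

Let the subtrees for the outcomes $\ell\ge0$ and $\ell<0$ at the root have $L'$
and $L''$ leaves. Choose disjoint sets $I,J$ of $L'r$ and $L''r$ coordinates, and
fix all other coordinates. Consider the vertex at which the coordinates in $I$
minimize $\ell$ and those in $J$ maximize it. If $\ell\ge0$ there, then $\ell\ge0$
on the whole face through this vertex with free coordinates $I$. Otherwise
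$\ell<0$ on the whole face through it with free coordinates $J$. In either case,
apply induction to the corresponding subtree.

With $r=1$, a single tree needs $n+1$ leaves. With several trees, however, each
one in turn divides the available dimension by its number of leaves.
\end{remark}

\section{Open questions}

\paragraph{The slicing conjecture.}
The dependence on $k$ in our bound on the total fan-in is optimal. We do not
expect the same of the bound $m\ge n/(768k)$. Removing $k$ from it is exactly the
slicing conjecture. In our proof the loss comes from \cref{lem:scales}: the
exceptional directions of different halfspaces at one vertex may be disjoint, so
each of $k$ halfspaces is allowed only $O(n/k)$ exceptions.

\paragraph{A threshold gate at the top.}
Does every depth-two threshold circuit for Parity with arbitrary real weights
need $\Omega(n)$ gates? \cref{cor:lists} does not answer this, because a
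threshold function need not have a decision list of small width.

\paragraph{Trees with unequal fan-ins.}
Can $L_tF_t$ in \cref{thm:forest} be replaced, up to an absolute constant, by the
sum of the fan-ins of all the tests in $T_t$?

{\small
\begin{thebibliography}{99}

\bibitem{AZ} R.~Ahlswede and Z.~Zhang. An identity in combinatorial extremal
theory. \emph{Advances in Mathematics} 80, 1990.

\bibitem{GKP} A.~Glazyrin, R.~Karasev, and A.~Polyanskii. Covering by planks and
avoiding zeros of polynomial mappings. \emph{International Mathematics Research
Notices}, 2023.

\bibitem{GT} H.~D.~Gr\"oger and G.~Tur\'an. On linear decision trees computing
Boolean functions. In \emph{Proc.\ ICALP}, 1991.

\bibitem{IPS} R.~Impagliazzo, R.~Paturi, and M.~E.~Saks. Size--depth tradeoffs
for threshold circuits. \emph{SIAM Journal on Computing} 26, 1997.

\bibitem{IKV} P.~Ivanisvili, O.~Klein, and R.~Vershynin. Covering the hypercube,
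the uncertainty principle, and an interpolation formula. Preprint, 2023.

\bibitem{Khr} V.~M.~Khrapchenko. A method of determining lower bounds for the
complexity of $\Pi$-schemes. \emph{Matematicheskie Zametki} 10, 1971.

\bibitem{Klein} O.~Klein. Slicing all edges of an $n$-cube requires $n^{2/3}$
hyperplanes. In \emph{Proc.\ FOCS}, 2023.

\bibitem{ONeil} P.~E.~O'Neil. Hyperplane cuts of an $n$-cube. \emph{Discrete
Mathematics} 1, 1971.

\bibitem{OM} O.~Ortega-Moreno. An optimal plank theorem. \emph{Proceedings of the
American Mathematical Society} 149, 2021.

\bibitem{PS} R.~Paturi and M.~E.~Saks. Approximating threshold circuits by
rational functions. \emph{Information and Computation} 112, 1994.

\bibitem{Rivest} R.~L.~Rivest. Learning decision lists. \emph{Machine Learning}
2, 1987.

\bibitem{Saks} M.~E.~Saks. Slicing the hypercube. In \emph{Surveys in
Combinatorics}, Cambridge University Press, 1993.

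\bibitem{SX} L.~Sauermann and Z.~Xu. Improved lower bound for hypercube edge
slicing. arXiv:2510.16592, 2025.

\bibitem{SXcovers} L.~Sauermann and Z.~Xu. Nondegenerate hyperplane covers of the
hypercube. \emph{Electronic Journal of Combinatorics} 33(2), 2026.

\bibitem{ST} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences} 26, 1983.

\bibitem{Random} Slicing Boolean edges by random hyperplanes and random
degree-two hypersurfaces. arXiv:2612.37914, 2026.

\bibitem{Soiffer} D.~Soiffer, N.~Itty, C.~D.~Rosin, B.~Bruell, M.~DiCicco,
G.~N.~S\'ark\"ozy, R.~Offstein, and D.~Reichman. Improved upper bounds for
slicing the hypercube. arXiv:2602.16807, 2026.

\bibitem{Wegener} I.~Wegener. The complexity of the parity function in unbounded
fan-in, unbounded depth circuits. \emph{Theoretical Computer Science} 85, 1991.

\bibitem{Xie} X.~Xie. Slicing the hypercube requires $n^{1-o(1)}$ hyperplanes.
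arXiv:2612.14138, 2026.

\bibitem{YY} G.~Yehuda and A.~Yehudayoff. Slicing the hypercube is not easy.
arXiv:2102.05536, 2021.

\end{thebibliography}
}

\end{document}
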